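\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}\def\R{{\mathbb R}}
\def\MM{{\mathcal M}}\def\BB{{\mathcal B}}

\begin{document}

\title{\bf On Birman's conjecture for right-angled singular Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Godelle and Paris that the
desingularization map $\eta: SA \to \Z[A]$ of a right-angled singular Artin monoid is injective.
Firstly, a substitution turns $\eta(\sigma_u)$ and $\eta(\tau_u)$ into scalar multiples of $1+x_u$
and $1+\sqrt2\,x_u$, where $x_u^2=0$. Secondly, since $\sqrt2$ is irrational, a comparison of
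leading terms gives the result. The proof uses neither a normal form theorem nor a completion.
Finally, we deduce the FRZ property for these monoids in one line.
\end{abstract}

\section{Introduction}

Let $G$ be a graph without loops or multiple edges, with vertex set $V$ and edge set $E$. The
{\it right-angled Artin group} of $G$ is
$$
A=\langle \sigma_u,\ u\in V\ |\ \sigma_u\sigma_v=\sigma_v\sigma_u \text{ for } \{u,v\}\in E\rangle\,.
$$
Its {\it singular Artin monoid} $SA$ has monoid generators $\sigma_u,\sigma_u^{-1},\tau_u$, for
$u\in V$, and defining relations
$$
\begin{array}{cl}
\sigma_u\sigma_u^{-1}=\sigma_u^{-1}\sigma_u=1\,,\quad \sigma_u\tau_u=\tau_u\sigma_u\,,
&\text{for } u\in V\,,\\
\sigma_u\sigma_v=\sigma_v\sigma_u\,,\quad \sigma_u\tau_v=\tau_v\sigma_u\,,\quad
\tau_u\tau_v=\tau_v\tau_u\,, &\text{for } \{u,v\}\in E\,.
\end{array}
$$
The assignments $\sigma_u^{\pm1}\mapsto\sigma_u^{\pm1}$ and $\tau_u\mapsto\sigma_u-\sigma_u^{-1}$
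give a homomorphism $\eta$ from $SA$ to the multiplicative monoid of $\Z[A]$, called the
{\it desingularization map}.

These notions come from the singular braids of Baez \cite{Bae} and Birman \cite{Bir}, and they make
sense for every Artin group (see \cite{Cor} and \cite{GoPa}). {\it Birman's conjecture} asserts that
$\eta$ is injective. It was proved by Paris \cite{Par} for braid groups, by East \cite{Eas} in rank
2 (see also Antony \cite{Ant}), and by Godelle and Paris \cite[Theorem 5.1]{GoPa} for right-angled
Artin groups.

The only earlier proof of the right-angled case that we know is the one in \cite{GoPa}, which is
parallel to an argument for free groups in \cite[Lemma 4.2]{Par}. It embeds $SA$ in a graph product
of copies of $\Z\times\Z$, completes $\Z[A]$ along a filtration in order to invert
$\sigma_u-\sigma_u^{-1}$, and isolates one coefficient in a product of infinite series by means of
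a lexicographic normal form. The first and last of these steps rest on Green's theorem \cite{Gre} on
reduced expressions in graph products, which is quoted without proof.

Our aim is to prove the same theorem without any of these tools. The starting point is the
expansion $\sigma_u\mapsto 1+x_u$ of Magnus \cite{Mag}, adapted to right-angled Artin groups by
Droms \cite{Dro} and by Duchamp and Krob \cite{DuKr}. We borrow two devices from this theory: reading
off the longest square-free monomial, and cancelling syllables from the left. Both appear in Wade's
account \cite[Section 4]{Wad}, which is the work closest to our Proposition 2.2, and setting
$x_u^2=0$ is just a convenient form of the first.

The point which seems to be new is to expand around $\sigma_u=\sqrt2+1$ instead of $\sigma_u=1$. The
usual expansion sends $\sigma_u-\sigma_u^{-1}$ to $2x_u$, whose square is zero. Ours sends it to the
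unit $2(1+\sqrt2\,x_u)$. Up to scalars, $\tau_u$ then behaves like the irrational power
$\sigma_u^{\sqrt2}$, and the singular generators need no separate treatment.

Section 2 contains the whole proof and relies on no outside result. Section 3 draws some immediate
consequences, and Section 4 raises a question about other Artin groups.

\section{Birman's conjecture}

This section is devoted to the following statement, in which the graph $G$ is arbitrary.

\begin{thm}[Godelle--Paris \cite{GoPa}]
The map $\eta: SA\to\Z[A]$ is injective.
\end{thm}

We first introduce the algebra in which we compute. Consider the monoid
$$
\MM=\langle x_u,\ u\in V\ |\ x_ux_v=x_vx_u \text{ for } \{u,v\}\in E\rangle^+\,.
$$
By definition, its elements are words up to {\it swaps}, a swap being the exchange of two
consecutive letters $x_u,x_v$ with $\{u,v\}\in E$. Call an element of $\MM$ {\it square-free} if none
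of its words has two equal consecutive letters. The elements which are not square-free span a
two-sided ideal of the monoid algebra $\R[\MM]$. Let $\BB$ be the quotient by this ideal. It has the
square-free elements as a basis, and it is graded by word length. Since $x_u^2=0$ in $\BB$, we have
\begin{equation}\label{add}
(1+ax_u)(1+bx_u)=1+(a+b)x_u \quad\text{for } a,b\in\R\,.
\end{equation}
In particular, $1+ax_u$ is a unit with inverse $1-ax_u$. Moreover, expanding a product gives
\begin{equation}\label{top}
(1+a_1x_{u_1})\cdots(1+a_lx_{u_l})
= a_1\cdots a_l\,x_{u_1}\cdots x_{u_l}+(\text{terms of degree}<l)\,.
\end{equation}
If the $a_i$ are all non-zero and $x_{u_1}\cdots x_{u_l}$ is square-free, then the term of degree $l$
in \eqref{top} is non-zero.

Define a monoid homomorphism $\rho: SA\to\BB$ and a ring homomorphism $f:\Z[A]\to\BB$ by
$$
\rho(\sigma_u^{\pm1})=1\pm x_u\,,\qquad \rho(\tau_u)=1+\sqrt2\,x_u\,,\qquad
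f(\sigma_u^{\pm1})=(\sqrt2\pm1)(1\pm x_u)\,.
$$
The defining relations are respected, because of \eqref{add}, the equality
$(\sqrt2+1)(\sqrt2-1)=1$, and the relations of $\MM$. Now,
$$
f(\eta(\tau_u))=(\sqrt2+1)(1+x_u)-(\sqrt2-1)(1-x_u)=2(1+\sqrt2\,x_u)=2\rho(\tau_u)\,.
$$
So $f(\eta(\alpha))$ is a non-zero real multiple of $\rho(\alpha)$ when $\alpha$ is a generator, and
hence for every $\alpha\in SA$. As $\rho(\alpha)$ has constant term $1$, it is obtained by dividing
$f(\eta(\alpha))$ by its constant term. Thus $\eta(\alpha)$ determines $\rho(\alpha)$, and
Theorem 2.1 follows from the next proposition.

\begin{prop}
The map $\rho: SA\to\BB$ is injective.
\end{prop}

\begin{proof}
For $a=q+p\sqrt2$ with $p,q\in\Z$ and $p\ge0$, put $g_u(a)=\sigma_u^q\tau_u^p\in SA$. This is
well-defined because $\sqrt2$ is irrational. We have $g_u(0)=1$ and $g_u(a)g_u(b)=g_u(a+b)$, and
$g_u(a)$ commutes with $g_v(b)$ if $\{u,v\}\in E$. By \eqref{add}, $\rho(g_u(a))=1+ax_u$.

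Suppose that $\rho(\alpha)=\rho(\beta)$, and write
$$
\alpha=g_{u_1}(a_1)\cdots g_{u_l}(a_l)\,,\qquad \beta=g_{v_1}(b_1)\cdots g_{v_m}(b_m)\,,
$$
with $l$ and $m$ as small as possible. Then no $a_i$ is zero. Also, $x_{u_1}\cdots x_{u_l}$ is
square-free. Indeed, if some swaps made two equal letters consecutive, then the same swaps applied to
the factors of $\alpha$ would allow us to merge two factors. Both remarks apply to $\beta$ as well.

Comparing the leading terms of $\rho(\alpha)$ and $\rho(\beta)$ by \eqref{top}, we get $l=m$ and
$x_{u_1}\cdots x_{u_l}=x_{v_1}\cdots x_{v_l}$ in $\MM$. These two words therefore differ by swaps.
After applying these swaps to the factors of $\beta$, we may assume that $v_j=u_j$ for all $j$.

Suppose that $a_i\ne b_i$ for some $i$, and take the least such $i$. Multiply the equality
$\rho(\alpha)=\rho(\beta)$ on the left by the inverse of $(1+a_1x_{u_1})\cdots(1+a_ix_{u_i})$. By
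\eqref{add}, this gives
$$
\prod_{j=i+1}^{l}(1+a_jx_{u_j})=\bigl(1+(b_i-a_i)x_{u_i}\bigr)\prod_{j=i+1}^{l}(1+b_jx_{u_j})\,,
$$
where the products are taken in increasing order of $j$. The left side has degree at most $l-i$. The
element $x_{u_i}\cdots x_{u_l}$ is square-free, being a factor of a square-free element, so the right
side has degree $l-i+1$ by \eqref{top}. This is a contradiction. Hence $a_j=b_j$ for all $j$, and
$\alpha=\beta$.
\end{proof}

\section{The word problem and the FRZ property}

Besides Theorem 2.1, the paper \cite{GoPa} gives an embedding of any singular Artin monoid in a
group. For the monoids of type FC, it also solves the word problem and establishes the centralizer
property of Fenn, Rolfsen and Zhu \cite{FRZ}, called there the {\it FRZ property}. We do not reprove
these results in that generality, but their right-angled cases follow at once from Proposition 2.2.

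Firstly, $\rho$ embeds $SA$ in the group of units of $\BB$. Secondly, if $G$ is finite, the word
problem is solved by expanding images under $\rho$: the coefficients lie in $\Z[\sqrt2]$, and
equality and square-freeness in $\MM$ are decided by listing the finitely many words reachable by
swaps. Finally, the FRZ property is the case ``$p=0$ or $q=0$'' of the following.

\begin{corollary}
Let $\alpha\in SA$ and $u,v\in V$. If the equality
$\alpha\,\sigma_u^q\tau_u^p=\sigma_v^q\tau_v^p\,\alpha$ holds for one pair of integers
$(p,q)\ne(0,0)$ with $p\ge0$, then it holds for all such pairs.
\end{corollary}

\begin{proof}
Put $a=q+p\sqrt2\ne0$. By Proposition 2.2, the equality is equivalent to
$\rho(\alpha)(1+ax_u)=(1+ax_v)\rho(\alpha)$, that is, to $\rho(\alpha)x_u=x_v\rho(\alpha)$. This
condition does not involve $(p,q)$.
\end{proof}

\section{Other Artin groups}

Our proof depends on the grading of $\BB$. If $x^2=y^2=0$, then the braid relation of length $3$
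between $1+x$ and $1+y$ reads $x+xyx=y+yxy$, which is not homogeneous. So the argument does not
extend as it stands beyond the right-angled case. Birman's conjecture for general Artin groups is
recorded as open in \cite{JMPSSZ}, and we know of no later solution.

\begin{question}
For which Artin groups $A$ is there a ring homomorphism $f$ from $\Z[A]$ to a real algebra, together
with a real number $c\neq 0$, such that $(f(\sigma)-c)^2=0$ for every standard generator $\sigma$, and
$f\circ\eta$ is injective?
\end{question}

\end{document}
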